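\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\L}{\Lambda}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\ainf}{A_{\infty}}
\newcommand{\dege}{\leq_{\operatorname{deg}}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\title{Effective degeneration of A-infinity modules}
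\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E45; Secondary 14L30, 16G10, 18G80}
\keywords{A-infinity modules, Degeneration (Orbit closure), Riedtmann-Zwara triangles}

\begin{document}

\begin{abstract}
Jensen, Madsen and Su characterised degenerations of $\ainf$-modules over a finite dimensional algebra by triangles $Z\to M\oplus Z\to N\to Z[1]$. We extend the characterisation to non-positively graded $\ainf$-algebras, assuming only that certain extension spaces attached to $M$ are finite dimensional, and we bound the size of $Z$. Without the assumption the characterisation fails, even for a finitely presented algebra. For ordinary modules of dimension $d$, the size of $Z$ needed in the worst case is $2^{\Theta(d^2)}$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we ask for which algebras orbit closures of $\ainf$-modules are detected by exact triangles, and how large these triangles have to be.

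Let $k$ be an algebraically closed field. Fix dimensions $\underline d=(d_a,\dots,d_b)$ with sum $d\geq1$. The $\ainf$-modules, or polydules, over an algebra $\L$ with these homology dimensions form a space $\M$. The orbits of a group $\G$ on $\M$ are the quasi-isomorphism classes, and we write $M\dege N$ if $N$ is in the orbit closure of $M$. For finite dimensional $\L$, Jensen, Madsen and Su \cite{JMS} proved that $M\dege N$ if and only if there is an exact triangle
\begin{equation}\tag{$*$}\label{tri}
Z\to M\oplus Z\to N\to Z[1]
\end{equation}
with $H^*Z$ finite dimensional. The case $a=b$ is the theorem of Riedtmann \cite{R} and Zwara \cite{Z}. Let $z(M,N)$ be the least value of $\dim H^*Z$ in such a triangle, or $\infty$ if there is none.

There are analogous results for complexes of projective modules over finite dimensional algebras, due to Jensen, Su and Zimmermann \cite{JSZ} and recently to Marquardt \cite{M}. Yoshino \cite{Y} and Saor\'in and Zimmermann \cite{SZ} work much more generally, but they define degeneration by a one-parameter family and not by an orbit closure. When $\L$ is infinite dimensional, both $\M$ and $\G$ may be infinite dimensional, and the existence of such a family is the real difficulty. Infinite dimensional algebras are mentioned as a possibility in \cite[Remark 3.1]{JMS}. On the quantitative side, Aehle, Riedtmann and Zwara \cite{ARZ} studied the nilpotency index of the map $Z\to Z$ for modules. We know of no earlier general bound for $z(M,N)$.

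We allow $\L$ to be any $\ainf$-algebra concentrated in degrees $\leq0$, for instance any associative algebra. Let $\bar H^i$ be the direct sum of the composition factors of $H^iM$, and put
$$e_j(M)=\sum_{i>i'}\dim\Ext_\L^{i-i'+j}(\bar H^i,\bar H^{i'}),\qquad e(M)=\min\{e_0(M),e_1(M)\}.$$
Our main result is the following.

\begin{thmA}
Let $M,N\in\M$ and suppose $e(M)<\infty$. Then $M\dege N$ if and only if there is a triangle \eqref{tri} with $H^*Z$ finite dimensional. In that case $Z$ can be chosen with homology in degrees $a,\dots,b$ and with
$$\dim H^*Z\leq(d+1)^{(d+1)^2+e(M)}.$$
If $a=b$, it can be chosen with $\dim H^*Z\leq 2d\cdot4^{d^2}$.
\end{thmA}

The hypothesis holds for every $M$ if $\L$ is left noetherian. It holds for finitely generated algebras if $b-a\leq1$, and for finitely presented algebras if $b-a\leq2$. One would like to remove it altogether. This is impossible, and the two ranges just given cannot be enlarged.

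\begin{thmB}
For $w=1,2,3$ there are an associative algebra $\L_w$ and polydules $M\dege N$, with $\underline d=(3,0,\dots,0,1)$ and $b-a=w$, such that $z(M,N)=\infty$. The algebra $\L_2$ is finitely generated and $\L_3$ is finitely presented.
\end{thmB}

The growth in Theorem A is unavoidable already for finite dimensional algebras.

\begin{thmC}
\begin{itemize}
\item[(a)] For every $n\geq1$ there are a finite dimensional algebra and polydules $M\dege N$ with $\underline d=(1,2,1)$, $e(M)=2n+4$ and $z(M,N)\geq2^n$.
\item[(b)] There are one finite dimensional algebra $\L$ and a constant $c$ such that, for every $n\geq1$, some degeneration $M\dege N$ of $\L$-modules of dimension at most $cn$ has $z(M,N)\geq2^{n^2}$.
\end{itemize}
\end{thmC}

So the worst case of $\log z(M,N)$ has exact order $d^2$ for modules, and exact order $e(M)$ for $\underline d=(1,2,1)$. We do not determine whether the factor $\log(d+1)$ in the general bound for $\log z(M,N)$ is needed when $d$ and $e(M)$ grow together.

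Sections 1 and 2 fix conventions and describe $\M$. Section 3 contains the tools that reduce orbit closures to a finite dimensional problem. Theorem A is proved in section 4. The three examples in section 5 prove Theorems B and C.

\section{A-infinity modules}

Throughout, $R=k[[t]]$, $K=k((t))$, and $v$ is the $t$-adic valuation. We let $\L$ be a strictly unital $\ainf$-algebra with $\L^i=0$ for $i>0$. Polydules and their morphisms are strictly unital. A polydule is \emph{minimal} if $m_1=0$. In a minimal polydule, the restriction of $m_2$ to $\L^0$ makes each graded part an $H^0\L$-module, and all remaining structure maps lower the degree. Conversely, a graded $H^0\L$-module is a minimal polydule.

We use the following facts from \cite{K} and \cite{LH}. Put $C=\bigoplus_{n\geq0}((\L/k)[1])^{\otimes n}$. Polydules form a dg category with morphism complexes $\cHom(X,Y)=\Hom_k(C\otimes X,Y)$. Morphisms of polydules are the closed elements of degree zero. We write $f_1\colon X\to Y$ for the component of $f$ with $n=0$. An element $f$ of degree zero is invertible if and only if $f_1$ is.

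The homotopy category $\D_\infty(\L)$ is triangulated, and short exact sequences of strict morphisms give exact triangles. For an associative algebra it is the usual derived category. We put $\Ext^i_\L(X,Y)=H^i\cHom(X,Y)$. Every polydule is isomorphic in $\D_\infty(\L)$ to a minimal one. Two minimal polydules which are isomorphic in $\D_\infty(\L)$ are isomorphic as polydules.

\section{Description of the parameter space}

Fix $V=\bigoplus_{i=a}^bV^i$ with $\dim V^i=d_i$, and let $\M$ be the set of minimal polydule structures on $V$. Choose a base point $P\in\M$, and let $(E,\partial)$ be the dg algebra $\cHom(P,P)$. Subtracting the structure maps of $P$ gives identifications
$$\M=\{x\in E^1\mid x_1=0,\ \partial x+x^2=0\},\qquad\G=(E^0)^\times.$$
We use the same letter for a polydule and for its element of $E^1$. The group acts by transport of structure, that is
\begin{equation}\label{act}
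y=g*x\quad\Longleftrightarrow\quad yg=gx-\partial g.
\end{equation}
The strict elements of $\G$ form the group $\Gl(V)$ of graded automorphisms, which conjugates all structure maps.

The space $E^j=\Hom_k(C,\End V)^j$ is the dual of a vector space, whose elements we call \emph{coordinates}. A \emph{polynomial function} is a polynomial in finitely many coordinates. The differential and the product of $E$ are polynomial maps. We write $M\dege N$ if every polynomial function vanishing on $\G*M$ vanishes at $N$. For a finite dimensional algebra this is the definition in \cite{JMS}.

Letting the coordinates take values in $A=R$ or $A=K$ defines $E(A)$, $\M(A)$ and $\G(A)$. A point $Q\in\M(R)$ is an $R$-linear polydule structure on $V\otimes R$. We denote its reduction modulo $t$ by $Q(0)$. A polynomial function vanishing on $\G*M$ also vanishes on $\G(K)*M$. Hence
\begin{equation}\label{limit}
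Q\in\M(R)\cap(\G(K)*M)\quad\Longrightarrow\quad M\dege Q(0).
\end{equation}

A \emph{family} from $M$ to $N$ is a pair $(Q,f)$ with
$$Q\in\M(R),\quad Q(0)=N,\quad f\in E^0(R)\cap\G(K),\quad Q=f*M.$$
Its \emph{order} is $v(\det f_1)$. To construct a family it suffices to have $Q(0)\simeq N$, since we can then apply an element of $\G$.

In the examples, $\L$ comes with a complete finite set of orthogonal idempotents $\epsilon_i$. The element $\sum\epsilon_i^N\epsilon_i^Q$ of $\Gl(V)(R)$ is $1$ modulo $t$, and conjugates $\epsilon_i^Q$ to $\epsilon_i^N$. So we may always assume that the idempotents act on $Q$ as they do on $N$. This does not change the order.

\section{Simplifications}

\subsection{Curves}

The degree of a closed subset of a finite dimensional affine space is the sum of the degrees of its irreducible components. We use B\'ezout's inequality $\deg(X\cap Y)\leq\deg X\deg Y$, see \cite{H}. Cutting with general hyperplanes gives the following consequence. If $U$ is closed and irreducible, and $\varphi$ is given on $U$ by finitely many polynomials of degree at most $\delta\geq1$, then
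\begin{equation}\label{graph}
\deg(\operatorname{graph}\varphi)\leq\delta^{\dim U}\deg U.
\end{equation}

The next lemma is essentially the argument by which Lehmkuhl and Lickteig \cite{LL} bounded the order of tensor degenerations; see \cite{GKO} for recent work on that problem.

\begin{lem}\label{curve}
Let $\Gamma\subseteq\mathbb A^n\times\mathbb A^r$ be closed and irreducible of degree at most $\nu$. Let $y$ be in the closure $Y$ of its projection to $\mathbb A^r$. Then $\Gamma$ has a $K$-point whose coordinates have valuation at least $-\nu$, and whose projection lies in $R^r$ and reduces to $y$.
\end{lem}

\begin{proof}
We may assume $\dim Y\geq1$. The projection contains a dense open subset $Y^\circ$ of $Y$. A general affine subspace $L$ through $y$ of codimension $\dim Y-1$ meets $Y$ in a curve and $Y\setminus Y^\circ$ in a finite set. Let $D$ be a component of this curve through $y$. Some component $\Gamma'$ of $\Gamma\cap(\mathbb A^n\times L)$ dominates $D$.

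If $\dim\Gamma'>1$, some coordinate $u$ on $\Gamma'$ is transcendental over $k(D)$. For general $c\in k$, a component of $\Gamma'\cap\{u=c\}$ then dominates $D$. Repeating this, we reach a curve of degree at most $\nu$ which dominates $D$. On its smooth projective model, each coordinate has a polar divisor of degree at most $\nu$. Expand the coordinates at a point over $y$.
\end{proof}

\subsection{Triangular form}

Fix $M\in\M$. Concatenate composition series of $H^aM,\dots,H^bM$, in this order, and split the resulting flag as $V=S_1\oplus\dots\oplus S_l$. Each $S_p$ is a shifted simple module, and $l\leq d$. From now on the base point is $P=\bigoplus S_p$. Thus $E$ has blocks $E_{pq}=\cHom(S_q,S_p)$. Put
$$\n=\bigoplus_{p<q}E_{pq},\qquad\X=\M\cap\n^1,\qquad\B=T\ltimes(1+\n^0),$$
where $T=(k^*)^l$ scales the summands $S_p$. Then $M\in\X$, and $\B$ preserves $\X$. The higher components of an element $g\in\G$ lower the degree in $V$. Hence $g\in\B$ exactly when $g_1$ is block upper triangular with scalar diagonal blocks.

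\begin{lem}\label{borel}
If $M\dege N$, then $N$ is isomorphic to a point of $\overline{\B*M}$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a finite set of tuples of homogeneous elements of $\L$. Let $\rho\colon\M\to(\End V)^\Sigma$ evaluate the structure maps on $\Sigma$. This map is $\Gl(V)$-equivariant. We take $\Sigma$ large enough to contain elements of $\L^0$ whose actions on $M$ span the image of $\L^0$ in $\End V$. Consider the closed set
$$\Phi_\Sigma=\{c\in\Gl(V)\mid\rho(c^{-1}*N)\in\overline{\rho(\B*M)}\}.$$

The map $g\mapsto\rho(g*M)$ involves finitely many coordinates of $g$. By Lemma \ref{curve} there is $g\in\G(K)$ such that $\rho(g*M)$ has entries in $R$ and reduces to $\rho(N)$. By the Iwasawa decomposition, $g_1=cg'$ with $c\in\Gl(V)(R)$ and $g'$ block upper triangular. By Burnside's theorem, $\L^0$ maps onto $\End_kS_p$. So the diagonal block $g'_{pp}$ conjugates $\End_kS_p$ into $\End_kS_p\otimes R$. Its elementary divisors are therefore equal, and $g'_{pp}\in K^*\Gl(S_p)(R)$. After changing $c$ we have $c^{-1}g\in\B(K)$. It follows that $c(0)\in\Phi_\Sigma$.

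The non-empty closed sets $\Phi_\Sigma$ decrease as $\Sigma$ grows. Since $\Gl(V)$ is noetherian, they have a common point $c$, and $c^{-1}*N\in\overline{\B*M}$.
\end{proof}

\subsection{Normal form}

We now use the Kuranishi construction \cite{GM}, which is a finite recursion here because $\n$ is nilpotent. Let $\h=H^*\n$. Each $E_{pq}$ is the dual of a complex of vector spaces. Dualising splittings of these complexes gives block preserving linear maps $\iota\colon\h\to\n$, $\pi\colon\n\to\h$ and $h\colon\n\to\n$. Here $\iota$ and $\pi$ are chain maps, $h$ has degree $-1$, and
$$\pi\iota=1,\qquad1-\iota\pi=\partial h+h\partial,\qquad h^2=0,\quad h\iota=0,\quad\pi h=0.$$
Being transposes, these maps are polynomial, so they extend to $R$ and $K$. Note that $h\partial h=h$ and $\ker h=\operatorname{im}\iota\oplus\operatorname{im}h$.

\begin{lem}\label{normal}
The following hold over each of $k$, $R$ and $K$.
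\begin{itemize}
\item[(a)] For $x\in\X$ and $u\in\h^0$ there is a unique $g=g(x,u)\in1+\iota u+h(\n^1)$ with $h(g*x)=0$. The $(p,q)$-blocks of $g$ and $g*x$ are polynomials of degree at most $q-p$ in the $(p',q')$-blocks of $x$ and $u$ with $p\leq p'<q'\leq q$.
\item[(b)] There is a $T$-equivariant polynomial map $\sigma\colon\h^1\to\n^1$ such that $y=\sigma(\pi y)$ whenever $y\in\X$ and $hy=0$.
\item[(c)] If $y\in(1+\n^0)*x$ and $hy=0$, then $y=g(x,u)*x$ for some $u$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $g=1+\gamma$ with $\gamma=\iota u+\zeta$ and $\zeta\in h(\n^1)$. By \eqref{act}, the equation $y=g*x$ reads
$$y=c-\partial\zeta,\qquad\text{where } c=x+\gamma x-y\gamma.$$
The condition $hy=0$ is then equivalent to $\zeta=hc$. The block $c_{pq}$ involves only blocks of $\gamma$ and $y$ nearer the diagonal. So these equations determine $\zeta$ and $y$ by induction on $q-p$, with the stated degrees.

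(b) We have $y=\iota\pi y+h\partial y=\iota\pi y-h(y^2)$. Solve this by the same induction.

(c) Let $y=g*x$ with $g\in1+\n^0$. For $\zeta\in\n^{-1}$, the element $g'=g+\partial\zeta+y\zeta+\zeta x$ is homotopic to $g$, so $y=g'*x$. Solve $\zeta=-h(g-1+y\zeta+\zeta x)$ by induction on $q-p$. Then $h\partial\zeta=\zeta$, so $h(g'-1)=0$. By the uniqueness in (a), $g'=g(x,u)$ for $u=\pi(g'-1)$.
\end{proof}

Define polynomial maps $\kappa\colon\X\to\h^1$ and $\varphi\colon T\times\h^0\to\h^1$ by
$$\kappa(x)=\pi(g(x,0)*x),\qquad\varphi(\tau,u)=\tau\,\pi(g(M,u)*M)\,\tau^{-1}.$$
The map $\kappa$ is $T$-equivariant, and Lemma \ref{normal} gives
\begin{equation}\label{kur}
\sigma\kappa(x)\simeq x,\qquad\kappa(\B*M)\subseteq\operatorname{im}\varphi,\qquad\sigma\varphi(\tau,u)=(\tau g(M,u))*M.
\end{equation}

\section{Characterisation of orbit closure}

We first pass from families to triangles. The argument is that of \cite[Theorem 5.2]{JMS}, which builds on \cite{Y}; see also \cite{SZ}. We only add a record of dimensions.

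\begin{prop}\label{famtri}
A family $(Q,f)$ from $M$ to $N$ gives a triangle \eqref{tri} in which $H^*Z$ lies in degrees $a,\dots,b$ and has dimension $v(\det f_1)$.
\end{prop}

\begin{proof}
Regard $f\colon M\otimes R\to Q$ as a morphism of $\L$-polydules, and let $Z=\cone f$. Then $H^*Z$ is the cokernel of $f_1$, as required. Composing $f^{-1}\colon Q\to M\otimes K$ with a $k$-linear projection $K\to R$ gives a left inverse of $f$. So the connecting morphism $Z\to(M\otimes R)[1]$ is zero.

The octahedral axiom for $f\circ t$ gives a triangle $M\to\cone(tf)\to Z\to M[1]$. Its last map factors through that connecting morphism, so $\cone(tf)\simeq M\oplus Z$. The octahedral axiom for $t\circ f$ gives a triangle $Z\to\cone(tf)\to N\to Z[1]$.
\end{proof}

The main step is to produce a family of bounded order from an orbit closure.

\begin{thm}[``Zwara direction'']\label{zwara}
Suppose $M\dege N$ and $e=e(M)<\infty$. Then there is a family from $M$ to $N$ of order at most $(d+1)^{(d+1)^2+e}$. If $a=b$, there is one of order at most $2d\cdot4^{d^2}$.
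\end{thm}

\begin{proof}
By Lemma \ref{borel} we may assume $N\in\overline{\B*M}$. Then $\kappa(N)$ is in the closure of $\operatorname{im}\varphi$, by \eqref{kur}.

Call a block $(p,q)$ \emph{inner} if $S_p$ and $S_q$ lie in the same degree, and \emph{outer} otherwise. The outer part of $\h^j$ has dimension $e_j(M)$. By Schur's lemma, the inner part $\h^0_{\rm in}$ has dimension at most $\binom l2$. Embed $T$ in $\mathbb A^{2l}$ by the coordinates $\tau_p,\tau_p^{-1}$, so that $\deg T\leq2^l$. Every coordinate of $\varphi$ has degree at most $l+1$ in $\tau$, $\tau^{-1}$ and $u$.

We claim that $\varphi$ can be replaced by a map between finite dimensional spaces whose graph has degree at most
$$\nu=2^l(l+1)^{\binom{l+1}2+e}.$$
Here we may discard coordinates of $\varphi$ which are linear combinations of the ones we keep. Indeed, such relations remain valid on $K$-points and on the closure of the image.

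Suppose $e=e_0(M)$. Then $T\times\h^0$ has dimension at most $\binom{l+1}2+e$. The coordinates of $\varphi$ have bounded degree, so finitely many of them span the others. The claim follows from \eqref{graph}.

Suppose $e=e_1(M)$. By Lemma \ref{normal}(a), the inner coordinates of $\varphi$ are functions on $T\times\h^0_{\rm in}$. Finitely many of them span the others, and the graph of these has degree at most $2^l(l+1)^{\binom{l+1}2}$. The $e$ outer coordinates involve only finitely many further variables from $\h^0$, and we set the remaining variables to zero. We multiply the graph by an affine space and impose $e$ equations of degree at most $l+1$. The claim follows from B\'ezout's inequality.

Lemma \ref{curve} now gives a $K$-point $(\tau,u)$ such that $\varphi(\tau,u)$ lies in $\h^1(R)$ and reduces to $\kappa(N)$. The coordinates of $\tau$, $\tau^{-1}$ and $u$ have valuation at least $-\nu$. Put $g=\tau g(M,u)$ and $Q=g*M$. By \eqref{kur}, $Q=\sigma\varphi(\tau,u)$ lies in $\M(R)$, and $Q(0)=\sigma\kappa(N)\simeq N$.

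All coordinates of $g$, of which there may be infinitely many, have degree at most $l$ in $(\tau,u)$. Hence $f=t^{l\nu}g$ lies in $E^0(R)$, and $f*M=Q$. Since $v(\tau_p)\leq\nu$ and $l\leq d$, we get
$$v(\det f_1)\leq d(l+1)\nu\leq(d+1)^{2+d+\binom{d+1}2+e}\leq(d+1)^{(d+1)^2+e}.$$

Finally let $a=b$, so that $\G=\Gl_d$. Embed $\G$ by $g\mapsto(g,g^{-1})$. The image has dimension $d^2$ and degree at most $2^{d^2}$, and $g*M$ is quadratic in these coordinates. By \eqref{graph} we may apply Lemma \ref{curve} to the orbit map with $\nu=4^{d^2}$. For the resulting $g$, the matrix $f=t^\nu g$ has entries in $R$, and $v(\det f)=d\nu-v(\det g^{-1})\leq2d\nu$.
\end{proof}

The converse needs no hypothesis. It rests on the perturbation used in \cite{R} and \cite[Theorem 5.4]{JMS}.

\begin{thm}[``Riedtmann direction'']\label{riedt}
Let $M,N\in\M$. A triangle \eqref{tri} with $H^*Z$ finite dimensional gives a family from $M$ to $N$ of order at most $\dim H^*Z$. In particular $M\dege N$.
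\end{thm}

\begin{proof}
Take $Z$ minimal, and represent the first map by $\alpha=(\psi,\phi)\colon Z\to M\oplus Z$. Since $\dim M=\dim N$, the long exact sequence shows that $\alpha_1$ is injective. Let $W$ be a graded complement of its image, and identify $W$ with $V$.

Put $\alpha_t=(\psi,\phi+t)$. Together with the inclusion of $W$, it defines an element
$$\gamma\colon(Z\oplus W)\otimes R\to(M\oplus Z)\otimes R$$
of degree zero. It is invertible, because $\gamma_1$ is invertible modulo $t$. Transport the polydule structure along $\gamma$ to $(Z\oplus W)\otimes R$. The inclusion of $Z\otimes R$ equals $\gamma^{-1}\alpha_t$, so it is a strict morphism. Its quotient is a point $Q\in\M(R)$ with $Q(0)\simeq\cone\alpha\simeq N$.

Let $f\colon M\otimes R\to Q$ be induced by $\gamma^{-1}$. The cokernel of $f_1$ is that of $\phi_1+t$ on $Z\otimes R$. Its dimension is $v(\det(\phi_1+t))\leq\dim Z$. This gives the family, and $M\dege N$ by \eqref{limit}.
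\end{proof}

These three results prove Theorem A. They also give the description of $z(M,N)$ that we use for lower bounds.

\begin{cor}\label{order}
For every $\L$ and all $M,N\in\M$, the number $z(M,N)$ is the least order of a family from $M$ to $N$. It is infinite if there is no family.
\end{cor}

\begin{cor}
We have $M\dege N$ if and only if $z(M,N)<\infty$, in each of the following cases.
\begin{itemize}
\item[(a)] Every $\L^i$ is finite dimensional.
\item[(b)] $\L$ is a left noetherian algebra.
\item[(c)] $\L$ is a finitely generated algebra and $b-a\leq1$.
\item[(d)] $\L$ is a finitely presented algebra and $b-a\leq2$.
\end{itemize}
\end{cor}

\begin{proof}
The number $e_0(M)$ involves only $\Ext^i$ between finite dimensional modules with $1\leq i\leq b-a$. In case (a) the space $E^0$ is finite dimensional. In the other cases, a finite dimensional module has a projective resolution which is finitely generated in degrees $\leq b-a$. For (c) and (d) this is the resolution given by generators and relations of $\L$.
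\end{proof}

For modules over an associative algebra, $z(M,N)$ is the least dimension of $Z$ in an exact sequence $0\to Z\to M\oplus Z\to N\to0$. The \emph{complexity} of \cite{ARZ} is the least nilpotency index of the component $\phi\colon Z\to Z$ in such a sequence. It is at most $z(M,N)$ by Fitting's lemma. It is at least $z(M,N)/d$, because $Z/\phi Z$ is a quotient of $N$. So Theorems A and C(b) show that the worst case complexity is also $2^{\Theta(d^2)}$.

\section{Examples}

\subsection{Example 1: degenerations without a triangle}

We prove Theorem B. Let $\mathsf T=k\langle x,y\rangle/(yx-1)$ and $U=\mathsf T/\mathsf Ty$. The module $U$ has a basis $u_n=x^n$, $n\geq0$, with $yu_n=u_{n-1}$ and $yu_0=0$. It is projective, since $\mathsf Ty$ is generated by the idempotent $xy$.

Let $A$ be the Kronecker algebra with arrows $\alpha,\beta\colon2\to1$. Let $B$ be the $A$-$\mathsf T$-bimodule with $\mathsf T$ at both vertices, where $\alpha$ is left multiplication by $y$ and $\beta$ is the identity. Then $\Pi=B\otimes_{\mathsf T}U$ is a Pr\"ufer module. Put
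$$\L_1=\begin{pmatrix}A&\Pi\\0&k\end{pmatrix},\quad
\L_2=\begin{pmatrix}A&B&0\\0&\mathsf T&U\\0&0&k\end{pmatrix},\quad
\L_3=\begin{pmatrix}A&B&0&0\\0&\mathsf T&\mathsf T&0\\0&0&\mathsf T&U\\0&0&0&k\end{pmatrix},$$
with all products of off-diagonal entries equal to zero. The bimodules $B$, $\mathsf T$ and $U$ have single generators $\delta$, $\epsilon$ and $u_0$. So $\L_2$ is finitely generated. The algebra $\L_3$ is presented over its diagonal subalgebra by these generators, between the appropriate vertices, with the relations
$$\alpha\delta=\beta\delta y,\quad x\epsilon=\epsilon x,\quad y\epsilon=\epsilon y,\quad yu_0=0,\quad\delta\epsilon=0,\quad\epsilon u_0=0.$$
So it is finitely presented.

Let $L$ be the one-dimensional $\L_w$-module at the last vertex. Since $U$ is projective over $\mathsf T$, successive syzygies of $L$ are obtained by tensoring with the off-diagonal bimodules. The $w$th syzygy is thus $\Pi$. As an $A$-module, $\Pi$ has generators $u_n$ at vertex $2$ and independent relations $\alpha u_n-\beta u_{n-1}$, where $u_{-1}=0$. We obtain a projective resolution $\mathbf P$ of $L$ of length $w+1$. For an $A$-module $W$, the last differential of $\Hom(\mathbf P,W)$ is
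$$\alpha-\theta\beta\colon W_2[[\theta]]\to W_1[[\theta]],$$
where we write sequences as power series in $\theta$.

A minimal polydule with $L$ in degree $0$ and $W$ in degree $-w$ is given by a $(w+1)$-cocycle on the normalised bar resolution of $L$, with values in $W$. The group $\G$ acts by changing bases and adding coboundaries. Fix comparison maps in both directions between the bar resolution and $\mathbf P$. Take $W_2=k$ and $W_1=k^2$, with basis $\mathbf e_1,\mathbf e_2$. Vectors $\alpha,\beta\in k^2$ and a series $\zeta\in k[[\theta]]^2$ then determine a polydule $X(\alpha,\beta,\zeta)$. Each of its coordinates involves only finitely many coefficients of $\zeta$. Put
$$M=X(\mathbf e_1,\mathbf e_2,0),\qquad N=X(0,\mathbf e_2,\mathbf e_2).$$

We show that $M\dege N$. For $n\geq1$ let $\alpha=t^{n+1}\mathbf e_1+t\mathbf e_2$, $\beta=\mathbf e_2$ and
$$\zeta=(\alpha-\theta\beta)\sum_{i\geq0}t^{-i-1}\theta^i=\mathbf e_2+\sum_{i\geq0}t^{n-i}\theta^i\mathbf e_1.$$
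The vectors $\alpha,\beta$ are independent over $K$, and $\zeta$ is a coboundary. So $X(\alpha,\beta,\zeta)\in\G(K)*M$. For large $n$, a given polynomial function takes a value in $R$ at this point, and that value reduces to its value at $N$. Hence $M\dege N$.

Suppose there is a family $(Q,f)$ from $M$ to $N$. Then $H^0Q=L\otimes R$. The module $H^{-w}Q$ is given by vectors $\alpha,\beta\in R^2$ which are independent over $K$ and reduce to $0,\mathbf e_2$. Pulling the cocycle of $Q$ back to $\mathbf P$ gives $\zeta\in R[[\theta]]^2$. Its reduction modulo $t$ is cohomologous to $\mathbf e_2$, so it lies in $\mathbf e_2+\theta k[[\theta]]\mathbf e_2$. Thus the second entry $\zeta_2$ is a unit in $R[[\theta]]$.

Over $K$ the cocycle is a coboundary, so $\zeta=(\alpha-\theta\beta)\eta$ for some $\eta\in K[[\theta]]$. Therefore
$$\zeta_1(\alpha_2-\theta\beta_2)=\zeta_2(\alpha_1-\theta\beta_1)\quad\text{in }R[[\theta]].$$
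Substituting $\theta=\alpha_2/\beta_2\in tR$ gives $\alpha_1\beta_2=\alpha_2\beta_1$, a contradiction. By Corollary \ref{order}, $z(M,N)=\infty$.

\subsection{Example 2: growth with $e(M)$}

We prove Theorem C(a). Both this example and the next use repeated squaring to force large valuations, a device familiar from the effective Nullstellensatz \cite{Ko}. Encoding bilinear equations in an orbit closure is also a known idea; compare \cite{BILPS}.

Let $I=\{*,0,1,\dots,n\}$. Let $F=(F^r)\colon k^{I\times I}\to k^{2n+3}$ consist of the independent linear forms
$$\omega_{0*},\qquad\omega_{00},\qquad\omega_{i*}-\omega_{*i}\ \ (0\leq i\leq n),\qquad\omega_{i*}-\omega_{i+1,i+1}\ \ (0\leq i<n).$$
Write $F^r(\omega)=\sum F^r_{ij}\omega_{ij}$, and let $\mathbf e=(1,0,\dots,0)\in k^{2n+3}$.

Let $\L$ have vertices $1,\dots,5$ and arrows
$$\alpha_i\colon2\to1,\quad\xi\colon3\to2,\quad\beta_j\colon4\to3,\quad\delta_j\colon5\to2,\quad\gamma\colon4\to5\qquad(i,j\in I).$$
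The relations are
$$\alpha_i\xi=0,\qquad\xi\beta_j=\delta_j\gamma,\qquad\sum_{i,j}F^r_{ij}\alpha_i\delta_j=0.$$
Let $L_p$ be the simple module at vertex $p$, and take
$$(S_1,S_2,S_3,S_4)=(L_1[2],L_2[1],L_3[1],L_4).$$

The spaces $\Ext^1$ and $\Ext^2$ between simple modules are dual to the arrows and the relations. In the bar complex relative to the vertices, the top term between $4$ and $1$ consists of the paths of length three. The cycles among them have the basis $\sum_{i,j}F^r_{ij}\alpha_i\otimes(\xi\otimes\beta_j-\delta_j\otimes\gamma)$. It follows that
$$\h^0_{12}=\h^0_{34}=k^I,\qquad\h^1_{12}=\h^1_{34}=0,\qquad\h^1_{23}=k\xi,\qquad\h^1_{14}=k^{2n+3}.$$
Yoneda products are given by concatenation, up to sign. So, after fixing the sign of the last identification, $\eta\xi\eta'=F(\eta\otimes\eta')$ for $\eta\in\h^0_{12}$ and $\eta'\in\h^0_{34}$. We also write $\xi$ for the cocycle $\iota\xi$. Put $M=\xi$ and $N=\iota\mathbf e$. Counting arrows and relations gives $e_0(M)=2|I|\leq e_1(M)$. Thus $e(M)=2n+4$.

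To see that $M\dege N$, put $\eta_*=t$, $\eta_i=t^{1+2^{n-i}}$ and $s=t^{2+2^n}$. Then $F(\eta\otimes\eta)/s\equiv\mathbf e$ modulo $t$. Let $\hat\eta\in E_{12}(R)$ and $\hat\eta'\in E_{34}(R)$ be the images of $\eta$ under $\iota$. The point $s\xi$ is in $T(K)*M$, and
$$\bigl(1+(\hat\eta-\hat\eta')/s\bigr)*s\xi=s\xi+\hat\eta\xi+\xi\hat\eta'+\hat\eta\xi\hat\eta'/s.$$
Acting by $1+h(\hat\eta\xi\hat\eta')/s$ replaces the last term by $\iota F(\eta\otimes\eta)/s$. The result lies in $\M(R)$ and reduces to $N$, so \eqref{limit} applies.

Now let $(Q,f)$ be any family from $M$ to $N$, with the idempotents acting on $Q$ as on $N$. Then $f_1$ is diagonal, with entries $\tau_1,\dots,\tau_4\in R$. So $f\in\B(K)$ and $Q\in\X(R)$. Acting by $g(Q,0)$, we may assume $hQ=0$. This does not change $f_1$, and it does not change $Q(0)$ because $hN=0$. Since $\h^1_{12}=\h^1_{34}=0$, we now have $Q_{12}=Q_{34}=0$. Four blocks of the equation $Qf=f\xi-\partial f$ read
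$$\partial f_{12}=\partial f_{34}=0,\qquad\tau_3Q_{13}=f_{12}\xi-\partial f_{13},\qquad\tau_4Q_{14}+Q_{13}f_{34}=-\partial f_{14}.$$
So $\tau_3\tau_4Q_{14}+f_{12}\xi f_{34}$ is a coboundary. Let $\eta,\eta'\in R^I$ be the classes of $f_{12}$ and $f_{34}$, and put $\omega=-\eta\otimes\eta'/(\tau_3\tau_4)$. Then $\omega$ has rank one, and $F(\omega)=\pi Q_{14}\equiv\mathbf e$ modulo $t$.

The entries $\omega_{0*}$ and $\omega_{*0}$ are units, and $\omega_{00}\in tR$. Since $\omega_{00}\omega_{**}=\omega_{0*}\omega_{*0}$, we have $v(\omega_{**})=-\mu$ for an integer $\mu>0$. We claim that $v(\omega_{i*})=2^{-i}\mu-\mu$ for $0\leq i\leq n$. This is true for $i=0$. If it is true for some $i<n$, then $\omega_{i+1,i+1}$ has the same valuation as $\omega_{i*}$. Since $\omega$ has rank one,
$$v(\omega_{i+1,*})+v(\omega_{*,i+1})=2^{-i}\mu-2\mu<0.$$
These two entries are congruent modulo $t$, so their valuations are equal. This proves the claim. Hence $2^n$ divides $\mu$, and
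$$v(\det f_1)\geq v(\tau_3\tau_4)\geq\mu\geq2^n.$$
Corollary \ref{order} gives $z(M,N)\geq2^n$.

\subsection{Example 3: growth with $d$}

We prove Theorem C(b). The idea is to perform $n^2$ successive squarings with a bounded number of matrices of size $O(n)$. We first translate matrix equations into degenerations.

A \emph{quadratic system} of size $m$ has unknown $m\times m$ matrices $x_1,\dots,x_r$, an unknown scalar $s$, and congruences
$$\sum_{\alpha,\beta=0}^rx_\alpha F_j^{\alpha\beta}x_\beta\equiv sW_j\pmod{ts},\qquad1\leq j\leq J.$$
Here $x_0=I$, and $F_j^{\alpha\beta}$ and $W_j$ are matrices over $k$. In a \emph{solution}, $s$ and the entries of $x_1,\dots,x_r$ lie in $tR$, and $s\neq0$.

\begin{lem}\label{encode}
To a solvable quadratic system one can associate modules $M\dege N$ of dimension $6(r+1)m$ such that some solution has $v(s)\leq z(M,N)$. The modules are over a finite dimensional algebra depending only on $r+J$.
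\end{lem}

\begin{proof}
Replace the right hand factors $x_\beta$, $\beta\geq1$, by new unknowns $y_\beta$, and add the congruences $x_\beta\equiv y_\beta$. Let $X$ be the block row $(I,x_1,\dots,x_r)$, and let $Y$ be the corresponding block column in the $y_\beta$. The system becomes
\begin{equation}\label{bil}
XF_jY\equiv sW_j\pmod{ts},\qquad1\leq j\leq J+r,
\end{equation}
with square matrices $F_j$ of size $D=(r+1)m$. It is enough that the first blocks of $X$ and $Y$ are $I$ modulo $t$, since we may divide by them.

Take the quiver with vertices $1,\dots,6$ and the arrows listed below, and put $k^D$ at each vertex. Let $A_1,A_2$ generate the algebra of $D\times D$ matrices. Define $M$ and $N$ by
$$\begin{array}{c|ccccc}
&2\to3&1\to3&2\to4&1\to4&5\to1,\ 6\to4\\\hline
\text{arrows}&J+r&1&1&1&3\text{ each}\\
M&F_j&I&I&I&I,A_1,A_2\\
N&\diag(W_j,0)&\diag(I_m,0)&\diag(I_m,0)&0&I,A_1,A_2
\end{array}$$

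Given a solution, complete $X$ to a square matrix $\tilde X$ by the rows $(0,tsI)$. Complete $Y$ to $\tilde Y$ by the transposed columns. Apply to $M$ the base change
$$(g_1,\dots,g_6)=(I,\ s\tilde Y^{-1},\ \tilde X,\ sI,\ I,\ sI).$$
The first four columns of the table become $\tilde XF_j\tilde Y/s$, $\tilde X$, $\tilde Y$ and $sI$, and the last is unchanged. This reduces to $N$ modulo $t$, so $M\dege N$.

Conversely, take a family of order $z(M,N)$, with $f=(g_1,\dots,g_6)$. The arrows $5\to1$ show that $g_1A_ig_1^{-1}$ has entries in $R$ and reduces to $A_i$. As in Lemma \ref{borel}, $g_1=\lambda_1c_1$ with $\lambda_1\in R$ and $c_1\in\Gl_D(R)$. The matrix $c_1(0)$ commutes with $A_1$ and $A_2$, so we can arrange $c_1(0)=I$. In the same way $g_4=\lambda_4c_4$ with $c_4(0)=I$.

Put $\tilde X=g_3/\lambda_1$, $\tilde Y=\lambda_4g_2^{-1}$ and $s=\lambda_4/\lambda_1$. The single arrows show that $\tilde X$ and $\tilde Y$ reduce to $\diag(I_m,0)$, and that $s\in tR$. Moreover $\tilde XF_j\tilde Y/s=g_3F_jg_2^{-1}$ reduces to $\diag(W_j,0)$. So the first $m$ rows of $\tilde X$ and the first $m$ columns of $\tilde Y$ solve \eqref{bil}. Finally $v(s)\leq v(\lambda_4)\leq v(\det f)$.
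\end{proof}

It is convenient to allow more operations. A \emph{program} is a finite list of $m\times m$ matrices. Each is an unknown, or is obtained from earlier members by a sum, a product, left or right multiplication by a matrix over $k$, or taking the lower triangular part. A \emph{programmed system} consists of a program and congruences $\Psi_j\equiv qW_j\pmod{tq}$, where the $\Psi_j$ are members of the list and the $W_j$ are matrices over $k$. In a solution, the scalar $q$ and the entries of the unknowns lie in $tR$, and $q\neq0$.

\begin{lem}\label{program}
For every solvable programmed system there is a solvable quadratic system of the same size, each of whose solutions gives a solution of the former with $v(q)\leq v(s)$. Its numbers of unknowns and congruences are bounded in terms of the length of the program and the number of given congruences.
\end{lem}

\begin{proof}
The congruences we impose are all modulo $ts$. Introduce an unknown $\hat q$, and require it to commute with two generators of the matrix algebra. Then $\hat q\equiv qI$ for some $q\in tR$. Let $S$ be the nilpotent shift sending each basis vector to the next, and let $E_{ii}$ be the diagonal matrix units. Introduce an unknown $\Delta$ with
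$$\Delta E_{11}\equiv\hat qE_{11},\qquad\Delta S\equiv\hat qS\Delta,\qquad\hat qE_{mm}\Delta\equiv sE_{mm}.$$
Then $\Delta\equiv\diag(q,\dots,q^m)$ and $q^{m+1}\equiv s$. In particular $v(s)=(m+1)v(q)$.

Introduce an unknown for each member of the program. Sums, products and multiplications by constant matrices are imposed directly. If $x^+$ is to be the lower triangular part of $x$, introduce unknowns $x',x'',\Delta'$ and impose
$$\Delta x^+\equiv x'\Delta,\qquad\Delta'\equiv\hat q\Delta,\qquad(x-x^+)\Delta\equiv\Delta'x''.$$
Comparing entries gives $x^+_{ij}\in tqR$ for $i<j$, and $x_{ij}-x^+_{ij}\in tqR$ for $i\geq j$. So every member of the program has its correct value modulo $tq$. Finally impose $\Psi_j\equiv\hat qW_j+\hat qz_j$ with new unknowns $z_j$. This gives $\Psi_j\equiv qW_j$ modulo $tq$.

Conversely, take a solution of the programmed system and put $s=q^{m+1}$. Give each member of the program its exact value. The formulas above, read as equalities, define the auxiliary unknowns, and their entries lie in $tR$.
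\end{proof}

The last lemma isolates about $n^2$ separate terms in a matrix product. This is related to Strassen's degeneration of matrix multiplication to independent scalar products \cite{S}. Here the unwanted terms are suppressed by the growth of the solution itself.

\begin{lem}\label{chain}
For every $n\geq1$ there is a solvable programmed system of size $8n+1$ all of whose solutions have $v(q)\geq2^{n^2}$. The length of the program and the number of congruences are bounded independently of $n$.
\end{lem}

\begin{proof}
Index rows and columns by $-4n,\dots,4n$. For $0\leq i<n$ we use scalars $c_i$, scalars $x_{i,j}$ with $0\leq j\leq n$, and scalars $y_{i,j}$ with $0\leq j<n$. We call $i$ their \emph{level}, and put $c_n=q$. Let $X$ have $x_{i,j}$ in position $(j+i,j)$. Let $Y$ have $y_{i,j}$ in position $(j,j-i)$. Let $C$ have $c_i$ in every position $(j+i,j)$. All other entries are zero. The matrix $X^+=S^{\mathsf t}XS$ has $x_{i,j+1}$ in position $(j+i,j)$. For $0\leq i,j<n$ we impose, modulo $tq$,
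\begin{equation}\label{sys}
\begin{aligned}
(XC)_{j+i,j-i}&\equiv(CY)_{j+i,j-i},&\qquad x_{i,0}&\equiv c_i^2,\\
(XY)_{j+i,j-i}&\equiv(X^+C)_{j+i,j-i},&x_{i,0}x_{i,n}&\equiv c_{i+1}.
\end{aligned}
\end{equation}

\emph{This is a programmed system of bounded length.} Multiplying by constant matrices selects sets of rows or columns. A sum of two such selections keeps the positions $(u,u')$ with $u\equiv u'$ modulo $2$. Consider a matrix supported in $[-n,2n]^2$, and let $0\leq\theta\leq2n$. We keep the positions with $u\pm u'\geq\theta$ by moving column $u'$ to $\theta\mp u'$, taking the lower triangular part, and moving back. Subtraction gives the opposite inequalities.

In this way we obtain $X$ and $Y$ from arbitrary unknown matrices. We can also select the positions $(j+i,j-i)$ in \eqref{sys}, since these are given by $u\equiv u'$ modulo $2$ and $0\leq u\pm u'<2n$. The shape of $C$ is imposed by $CS\equiv SC$ and the vanishing of the first column after $n$ entries. The vectors $(c_i)$, $(x_{i,0})$ and $(x_{i,n})$ are parts of columns. We turn them into diagonal matrices by multiplying by a row of ones and keeping the diagonal. The two right hand conditions in \eqref{sys} then become matrix congruences of the required form.

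\emph{The leading terms.} A term in the $(j+i,j-i)$-entry of any of the four products has factors of levels $i'$ and $i''$ with $i'+i''=2i$. Exactly one term has $i'=i''=i$, and every other term has a factor of level greater than $i$. Without these other terms, \eqref{sys} reads
\begin{equation}\label{lead}
x_{i,j}c_i=c_iy_{i,j},\quad x_{i,j}y_{i,j}=x_{i,j+1}c_i,\quad x_{i,0}=c_i^2,\quad x_{i,0}x_{i,n}=c_{i+1}.
\end{equation}

\emph{There is a solution.} Put $\gamma_i=(2^n+3)^i$ and substitute
$$c_i=t^{\gamma_i}\bar c_i,\qquad x_{i,j}=t^{(2^j+1)\gamma_i}\bar x_{i,j},\qquad y_{i,j}=t^{(2^j+1)\gamma_i}\bar y_{i,j},$$
with $\bar c_0=1$. In each equation of \eqref{lead} both sides acquire the same power of $t$. In the first two equations its exponent is at most $(2^n+2)\gamma_i<\gamma_{i+1}$, so the omitted terms acquire higher powers. Read \eqref{sys} as equalities and divide by these powers. We get a square system over $R$ whose reduction is \eqref{lead} in the barred variables. The reduction has the solution with all variables equal to $1$. Its Jacobian there is triangular with diagonal entries $\pm1$, because \eqref{lead} determines the variables one after another. Hensel's lemma gives a solution, and it has $q\neq0$.

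\emph{The lower bound.} Take any solution. We argue by descending induction on $i$. Suppose that $\omega=v(c_{i+1})\leq v(q)$, and that all variables of level greater than $i$ have valuation at least $\omega$. This is true for $i=n-1$. Since all variables lie in $tR$, the equations \eqref{lead} of level $i$ hold modulo $t^{\omega+1}$.

Put $\gamma=v(c_i)$. The last equation gives $v(x_{i,0})+v(x_{i,n})=\omega$. The third then gives $v(x_{i,0})=2\gamma<\omega$. Put
$$\mu_j=\min\{(2^j+1)\gamma,\ \omega-\gamma\}\geq\gamma.$$
We have $v(x_{i,0})\geq\mu_0$. Suppose $v(x_{i,j})\geq\mu_j$ for some $j<n$. The first equation gives $v(y_{i,j})\geq\mu_j$, and the second gives
$$v(x_{i,j+1})\geq\min\{2\mu_j,\omega\}-\gamma\geq\mu_{j+1}.$$
So all variables of level $i$ have valuation at least $\gamma$, and the induction continues. Also $\mu_n\leq v(x_{i,n})=\omega-2\gamma<\omega-\gamma$. This forces $\mu_n=(2^n+1)\gamma$, so $\omega\geq(2^n+3)\gamma$. Altogether $v(q)\geq(2^n+3)^n\,v(c_0)\geq2^{n^2}$.
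\end{proof}

Apply Lemmas \ref{program} and \ref{encode} to the system of Lemma \ref{chain}. After adding trivial congruences, the number $r+J$ is independent of $n$, and hence so is the algebra. We obtain modules $M\dege N$ of dimension $6(r+1)(8n+1)$, with $r$ bounded and $z(M,N)\geq2^{n^2}$. This proves Theorem C(b).

\end{document}
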